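# The range of frame independence of the unitarized color dipole model

Claude

*Autonomous unpublished manuscript*

## Abstract

We compute the onium-onium amplitude of the QCD dipole model with any number of BFKL Pomerons exchanged, at impact parameters which grow as a power of the energy. Event by event, the eikonal phase factorizes into the one-Pomeron amplitude, one random factor for each onium, and an explicit function which carries all the frame dependence. At weak coupling, and for rapidities up to any power of $\ln(1/\alpha_s^2)$, we prove that this amplitude is asymptotically frame independent if and only if $\bar\alpha Y\ll\ln^2(1/\alpha_s^2)$. Beyond this threshold we obtain the frame dependence of the black disc in closed form.

## 1 Introduction

The BFKL Pomeron [1] grows as a power of the energy, and eventually exceeds the unitarity limit at fixed impact parameter. The color dipole model [2] offers a way to restore this limit. Each of two colliding onia develops a cascade of dipoles, and the sum over multiple scatterings of the two cascades is [3]

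$$T=1-\langle e^{-\Omega}\rangle. \tag{1}$$

The eikonal phase $\Omega$ is the sum of the two-gluon exchange amplitudes of all pairs of dipoles. To use (1) one must choose a frame, giving a fraction $\theta$ of the rapidity $Y$ to one onium and the rest to the other.

Navelet and Wallon [4] proved that the first term, $F=\langle\Omega\rangle$, is exactly the BFKL amplitude and does not depend on $\theta$. The full amplitude is not exactly frame independent, because multiple scattering in one frame is saturation of a cascade in another [5]. The usual estimate [3,5] trusts it while $\alpha_s^2e^{2\ln2\,\bar\alpha Y}\ll1$, where $\bar\alpha=\alpha_sN_c/\pi$. This limits $\bar\alpha Y$ to values of order

$$\mathcal L=\ln(1/\alpha_s^2).$$

The frame dependence has been studied in toy models and simulations [5,6]. Recent summations of large Pomeron loops [7] start from the same formula, with simplified kernels or approximate multi-dipole densities.

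The closest works are those of Mueller and Shoshi [8] and of Mueller and Munier [9]. Using absorptive boundaries in one dimension, they found that saturation begins to affect the front at $\bar\alpha Y\sim\mathcal L^2$. Ref. [9] also models the amplitude as the overlap of two randomly shifted fronts, which is the picture behind our calculation. These arguments are heuristic and leave constants undetermined.

In this paper we extend the result of Ref. [4] to all orders in Pomeron exchange, keeping the full dipole kernel and both transverse dimensions. At large impact parameter we prove that

$$T=1-\left\langle\exp\left[-F\,R_\theta(\lambda)\,WW'\right]\right\rangle+o(1), \tag{2}$$

uniformly in $\alpha_s$. The independent random variables $W$ and $W'$ do not depend on the frame, and $R_\theta$ is an explicit Gaussian integral. Eq. (2) shows that frame independence survives far beyond the usual estimate, and fails precisely at $\bar\alpha Y\sim\mathcal L^2$. The proof combines the amplitude of Ref. [4], a conformal inequality which controls the dipole positions, and limit theorems for branching random walks [10–12].

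## 2 Unitarized onium-onium amplitude at fixed impact parameter

A dipole $d=(x,y)$ is a pair of points of the complex plane, with size $r=|x-y|$. Per unit of $t=\bar\alpha Y$, it splits into $(x,z)$ and $(z,y)$ at the rate

$$\frac{d^2z}{2\pi}\,\frac{|x-y|^2}{|x-z|^2|z-y|^2}. \tag{3}$$

Dipoles evolve independently, and the cascade is covariant under Möbius maps. Emissions near an endpoint have infinite rate, but displace it by a summable amount. The ultraviolet cut-off can thus be removed, and the variables $\ln r_u^2$ of the dipoles $u$ form a branching Lévy process [13]. For a unit initial dipole and $0<\mathrm{Re}\,\gamma<1$,

$$\Big\langle\sum_u r_u^{2\gamma}\Big\rangle=e^{t\chi(\gamma)},\qquad \chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma). \tag{4}$$

The ratio $\chi(\gamma)/\gamma$ has its minimum $v=\chi'(\gamma_c)\simeq4.88$ at $\gamma_c\simeq0.63$. We set $\sigma^2=\chi''(\gamma_c)$.

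Two dipoles scatter with the amplitude

$$f=\frac{\alpha_s^2}{2}\ln^2|1-\rho(d,d')|,\qquad \rho(d,d')=\frac{(x-y)(y'-x')}{(x-y')(y-x')}. \tag{5}$$

The two cascades evolve over $t_1=\theta t$ and $t_2=(1-\theta)t$, and $\Omega$ is the sum of $f$ over all pairs. We keep the onium sizes $x_1,x_2$ fixed, and write $\rho$ for the cross ratio of the two onia. At large impact parameter $b$,

$$L=-\ln|\rho|^2\simeq2\ln(b^2/x_1x_2).$$

We take $t\to\infty$ in the domain

$$\varepsilon\le\theta\le1-\varepsilon,\qquad \varepsilon t\le L\le vt-t^{\varepsilon}, \tag{6}$$

with $\varepsilon>0$ fixed and arbitrarily small. The distance to the front and the saddle point are defined by

$$\Delta=vt-L,\qquad \lambda=\frac{\Delta}{\sigma\sqrt t},\qquad \chi'(\gamma_s)=\frac Lt. \tag{7}$$

Then $\gamma_s$ stays in a compact subset of $(\frac12,\gamma_c]$. Below, $c$ and $C$ are positive constants, $g_s$ is the centered Gaussian density of variance $s$, and $\|\cdot\|_p=\langle|\cdot|^p\rangle^{1/p}$.

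**A conformal inequality.** Define the weights $w_u=r_u^{2\gamma}e^{-t\chi(\gamma)}$. Their sum $W_t(\gamma)$ is a martingale of mean one. A splitting changes it by $w_u(|z|^{2\gamma}+|1-z|^{2\gamma}-1)$, in coordinates where the parent is $(0,1)$. The $p$-th power of this factor is integrable against (3) if $p\gamma<1$.

The Burkholder–Davis–Gundy inequality bounds $\langle|W_t-1|^p\rangle$ by a constant times the mean sum of the $p$-th powers of the jumps. For $\gamma\ge\frac12$, $1\le p\le2$ and $p\gamma\le0.95$, Eq. (4) then gives

$$\langle W_t^p\rangle\le C\left(1+t\,e^{t[\chi(p\gamma)-p\chi(\gamma)]_+}\right). \tag{8}$$

Let $r_\zeta(d)=|x-y|/(|x-\zeta||y-\zeta|)$, and introduce the symmetric invariant

$$Q(d,d')=\frac{|\rho(d,d')|}{|1-\rho(d,d')|^{1/2}}=|x'-y'|\sqrt{r_{x'}(d)\,r_{y'}(d)}. \tag{9}$$

Since $Q\ge2|\sinh(\frac12\ln|1-\rho(d,d')|)|$, we have $f\le C\alpha_s^2Q^{2\gamma}$ for $\frac12\le\gamma\le1$.

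Now $r_\zeta(d)$ is the size of the image of $d$ under $z\to1/(z-\zeta)$. For every $\zeta$, the sum of $r_\zeta^{2\gamma}$ over the cascade of $d$ therefore has the law of $r_\zeta(d)^{2\gamma}e^{t\chi(\gamma)}W_t$. We apply the Cauchy–Schwarz inequality to (9) to sum over the first cascade, at fixed second cascade. We then use Minkowski's inequality and repeat the argument for the second cascade. This gives

$$\Big\|\sum_{u,u'}Q(d_u,d_{u'})^{2\gamma}\Big\|_p\le Q(d,d')^{2\gamma}\,e^{(t_1+t_2)\chi(\gamma)}\,\|W_{t_1}\|_p\|W_{t_2}\|_p. \tag{10}$$

**One-Pomeron exchange.** For any two dipoles and total evolution $\tau$, the exact result of Ref. [4] is

$$F(d,d';\tau)=\frac{\alpha_s^2}{2\pi^2}\sum_{n\ \rm even}\int d\nu\,\frac{(\nu^2+\frac{n^2}4)\,e^{\tau\chi_n(\nu)}}{(\nu^2+\frac{(n-1)^2}4)(\nu^2+\frac{(n+1)^2}4)}\int d^2\zeta\,E^{n,\nu*}(d;\zeta)E^{n,\nu}(d';\zeta). \tag{11}$$

Here $\chi_n(\nu)=2\psi(1)-2\,\mathrm{Re}\,\psi(\frac{|n|+1}2+i\nu)$, and the conformal eigenfunctions have modulus $|E^{n,\nu}(d;\zeta)|=r_\zeta(d)$.

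For $\gamma$ in a compact subset of $(\frac12,\gamma_c]$, define

$$K_\tau(X)=\int\frac{d\nu}{2\pi}H(\gamma+i\nu)\,e^{\tau\phi(\nu)-i\nu X},\qquad \phi(\nu)=\chi(\gamma+i\nu)-\chi(\gamma)-i\nu\chi'(\gamma), \tag{12}$$

$$H(\gamma)=\frac{(2\gamma-1)\,\Gamma(\gamma)^2\,\Gamma(2-2\gamma)}{2\gamma^2\,\Gamma(2-\gamma)^2\,\Gamma(2\gamma)}. \tag{13}$$

The function $H$ is analytic and bounded for $\frac14\le\mathrm{Re}\,\gamma\le\frac34$. The series for $\psi$ gives $\mathrm{Re}\,\phi\le-c\ln(1+\nu^2)$, so $K_\tau$ and $K_\tau'$ are uniformly bounded at large $\tau$. Shifting the contour by $\pm\tau^{-1/2}$ and expanding around $\nu=0$, we find uniformly in $X$

$$K_\tau(X)=H(\gamma)\,g_{\tau\chi''(\gamma)}(X)+o(\tau^{-1/2})\,e^{-|X|/\sqrt\tau},\qquad |K_\tau(X)|\le\frac C{\sqrt\tau}e^{-|X|/\sqrt\tau}. \tag{14}$$

Set $\Lambda=-\ln Q^2$. We now show that, uniformly in the two dipoles,

$$F(d,d';\tau)=\alpha_s^2e^{\tau\chi(\gamma)}Q^{2\gamma}\left[K_\tau(\Lambda-\tau\chi'(\gamma))+O(e^{-\tau^{1/4}})\right]. \tag{15}$$

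If $|\Lambda-\tau\chi'|>\tau^{4/5}$, both sides are within the error. This follows from (14), and from (10) with $p=1$ and $\gamma$ replaced by $\gamma\pm\tau^{-1/2}$.

Otherwise $c\tau\le\Lambda\le v\tau+\tau^{4/5}$, and $|\rho(d,d')|=Q\,(1+O(Q))$. Fix $\nu_0>0$ with $\chi_0(\nu_0)<0$. The terms of (11) with $n\ne0$ or $|\nu|>\nu_0$ have negative eigenvalues, which behave as $-\ln(\nu^2+n^2/4)$. Their $\zeta$ integral is at most $\int d^2\zeta\,r_\zeta(d)r_\zeta(d')\le C\Lambda e^{-\Lambda/2}$. Together they contribute $O(\alpha_s^2\Lambda e^{-\Lambda/2})$.

For $n=0$, with $\beta=\frac12+i\nu$ and $\varrho=\rho(d,d')$, the $\zeta$ integral equals [14]

$$\frac{\pi\,\Gamma(\beta)^2\Gamma(1-2\beta)}{\Gamma(1-\beta)^2\Gamma(2\beta)}\,|\varrho|^{2\beta}\,{}_2F_1(\beta,\beta;2\beta;\varrho)\,{}_2F_1(\beta,\beta;2\beta;\varrho^*)+(\beta\to1-\beta).$$

For $|\nu|\le\nu_0$, replacing the hypergeometric functions by 1 costs $O(\alpha_s^2e^{\tau\chi(1/2)-\Lambda})$. Restoring $|\nu|>\nu_0$ in the result costs $O(\alpha_s^2e^{-\Lambda/2})$. This leaves

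$$\alpha_s^2\int\frac{d\beta}{2\pi i}H(\beta)\,e^{\tau\chi(\beta)}|\varrho|^{2\beta},$$

and moving the contour to $\mathrm{Re}\,\beta=\gamma$ gives the main term of (15). Relative to $\alpha_s^2e^{\tau\chi(\gamma)-\gamma\Lambda}$, all the errors are exponentially small in $\tau$, because $\chi(\gamma)\ge\chi(\frac12)$ and $\chi(\gamma)-(\gamma-\frac12)v\ge v/2$.

As a check, near $\gamma=\frac12$ one has $H\simeq16(\gamma-\frac12)\,256^{1/2-\gamma}$. This reproduces the asymptotic formula of Ref. [4], including its factor 16.

**Distribution of sizes.** At integer times $n$, the depths $D_u=vn-\ln r_u^2$ form a branching random walk. We use three known results. They allow infinitely many offspring, and their moment conditions follow from (4) and (8).

1. For $\frac12\le\gamma<\gamma_c$, $W_n(\gamma)$ converges almost surely and locally uniformly to a limit $W(\gamma)$. For each $\gamma$, this limit is almost surely positive [10].
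2. The sum $\sum_uD_ue^{-\gamma_cD_u}$ converges almost surely to a limit $\mathcal D>0$. As $\delta\to0^+$, $W(\gamma_c-\delta)/\delta\to2\mathcal D$ in probability [11].
3. If $\delta\to0$ and $\delta\sqrt n\to\infty$, then $W_n(\gamma_c-\delta)/\delta\to2\mathcal D$ in probability. If $\ell\gg\ln n$ and $\ell/\sqrt n$ has a finite limit, possibly zero, then in probability

$$\sum_ue^{-(\gamma_c+1/\ell)D_u}=\big(2\mathcal D+o(1)\big)\int_0^\infty dD\,\frac{D}{\sigma^2n}\,g_{\sigma^2n}(D)\,e^{-D/\ell}. \tag{16}$$

The third result consists of parts (iv), (i) and (ii) of Theorem 1.1 of Ref. [12], written in our variables.

To obtain uniformity in (6), it is enough to consider sequences along which $\theta$, $\gamma_s$ and $\lambda\in[0,\infty]$ converge. There are two cases, for which we make the following choices.

| | $\gamma$ | $\ell$ | $\Delta_0$ | $\mathcal W$ | $p_\vartheta(z)$ |
|---|---|---|---|---|---|
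| A: $\lambda\to\infty$ | $\gamma_s$ | $\sqrt{t\chi''(\gamma)}$ | $0$ | $W(\gamma_s)$ | $g_\vartheta(z)$ |
| B: $\lambda\to\lambda_0<\infty$ | $\gamma_c$ | $\Delta$ | $\Delta$ | $\lambda W(\gamma_s)$ | $z_+e^{-\lambda_0^2z^2/2\vartheta}/\sqrt{2\pi\vartheta^3}$ |

In both cases $\Delta_0=t\chi'(\gamma)-L$ and $t^\varepsilon\le\ell\le C\sqrt t$. Put $X_u=n\chi'(\gamma)-\ln r_u^2$. If $n/t\to\vartheta>0$, then for each $s>0$, in probability,

$$\frac1{\mathcal W}\sum_uw_ue^{-sX_u/\ell}\to\int dz\,p_\vartheta(z)\,e^{-sz}. \tag{17}$$

In case A the sum equals $W_n(\gamma+s/\ell)\,e^{\vartheta s^2/2+o(1)}$. The ratio $W_n(\gamma+s/\ell)/W(\gamma)$ tends to 1 by result 1 or, if $\gamma\to\gamma_c$, by results 2 and 3. In case B, Eq. (17) follows from (16) and result 2, since $\gamma_c-\gamma_s\simeq\lambda/\sigma\sqrt t$.

By the continuity theorem for Laplace transforms, the measure $\mathcal W^{-1}\sum_u w_ue^{-X_u/\ell}\delta_{X_u/\ell}$ converges weakly, in probability, to $e^{-z}p_\vartheta(z)\,dz$.

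We call a quantity *negligible* if its product with any power of $t$ tends to zero in probability. With probability tending to one, $\mathcal W$ exceeds a fixed negative power of $t$.

We also use the weighted average $\hat{\mathbb E}[G]=\langle\sum_uw_uG(u)\rangle$, and the corresponding probability $\hat{\mathbb P}$. Under it, $X$ performs a centered random walk along the ancestors of $u$, with $\hat{\mathbb E}\,e^{-i\nu X_j}=e^{j\phi(\nu)}$. Hence

$$\hat{\mathbb E}\,K_\tau(X+X_j)=K_{\tau+j}(X), \tag{18}$$

and the density of $X_j$ obeys the bound in (14) with $\tau=j$.

**Decoupling of the positions.** By a Möbius map, we let both cascades start from $(0,1)$, a point $z'$ of the second being located at $1/\rho z'$. Primes refer to the second cascade. Then

$$Q(d_u,d_{u'})=|\rho|\,r_ur_{u'}\,q,\qquad q=\prod_{z\in d_u,\ z'\in d_{u'}}|1-\rho zz'|^{-1/2}.$$

We examine the cascades at the times $n_i=\lfloor t_i-\ell^{3/2}\rfloor$. Let $\mathcal F$ denote their history up to these times, and let $\tau_0=t-n_1-n_2$. We claim that at these times

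$$\sum_{u,u'}w_uw_{u'}\,|q^{2\gamma}-1|\quad\text{is negligible}. \tag{19}$$

In one unit of time, a dipole $u$ becomes a chain joining its endpoints. The length of this chain is $r_u\xi_u$, where $\xi_u$ has the law of $e^{\chi(1/2)}W_1(\frac12)$. If $u_k$ is the ancestor of $u$ at time $k$, the endpoints of $u$ therefore lie within a distance $1+\sum_kr_{u_k}\xi_{u_k}$ of the origin.

Put $h=\ell^{5/4}$, and call $u$ *near* if $r_{u_k}^2\xi_{u_k}^2\le e^{k\chi'(\gamma)+2h}$ for all its ancestors. For two near dipoles,

$$|\rho zz'|^2\le e^{\Delta_0-\tau_0\chi'(\gamma)+6h}\le e^{-c\ell^{3/2}},$$

so that $q-1$ is negligible, uniformly over such pairs.

In case B, Markov's inequality and (4) bound the probability that any dipole fails to be near by $Ct\,e^{-2\gamma_ch}\langle\xi^{2\gamma_c}\rangle$. This moment is finite by (8), and (19) follows.

In case A, the exponential Markov inequality gives $\hat{\mathbb P}(X_k<-h)\le e^{-ch^2/t}$. Hölder's inequality and (8) give $\hat{\mathbb P}(\xi_{u_k}^2>e^h)\le Ce^{-h/10}$. The weighted probability that a pair is not near is thus negligible. Moreover, (10) with $p=1$ gives $\hat{\mathbb E}\,q^{2\gamma}\le|1-\rho|^{-\gamma}$. The mean of (19) is therefore

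$$\hat{\mathbb E}|q^{2\gamma}-1|=\hat{\mathbb E}\,q^{2\gamma}-1+2\,\hat{\mathbb E}(1-q^{2\gamma})_+,$$

which is negligible.

Let $\Omega_{uu'}$ be the contribution to $\Omega$ of the descendants of $u$ and $u'$. Its mean given $\mathcal F$ is $F(d_u,d_{u'};\tau_0)$. Define

$$N=\alpha_s^2e^{t\chi(\gamma)-\gamma L},\qquad k_{uu'}=w_uw_{u'}K_{\tau_0}(X_u+X_{u'}-\Delta_0).$$

Since $K_{\tau_0}$ and its derivative are bounded, $|q^{2\gamma}K_{\tau_0}(X-2\ln q)-K_{\tau_0}(X)|\le C|q^{2\gamma}-1|$. Eqs. (15) and (19) then show that

$$\sum_{u,u'}\left|N^{-1}\langle\Omega_{uu'}|\mathcal F\rangle-k_{uu'}\right|\quad\text{is negligible}. \tag{20}$$

**Self-averaging.** Fix a small $\eta>0$, and let $a=\eta^{1/3}$. Let $\mathcal F_0$ be the history up to the earlier times $m_i=\lfloor t_i-\eta\ell^2\rfloor$. We now show that $\Omega$ may be replaced by its mean given $\mathcal F_0$.

Call a dipole at time $n_i$ *regular* if $D\ge a\ell$ along its ancestral line at all integer times in $[m_i,n_i]$. Since $\chi(\gamma)\ge\gamma v$, this implies $w\le e^{-\gamma D}\le e^{-a\ell/2}$ at those times. We shall use the von Bahr–Esseen inequality [15], which states that $\langle|\sum Z_j|^p\rangle\le2\sum\langle|Z_j|^p\rangle$ for independent centered variables and $1\le p\le2$. There are three steps.

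(i) Let $\Omega_{\rm reg}$ be the sum of $\Omega_{uu'}$ over the pairs of regular dipoles with $q\le2$, and take $p=1+\ell^{-3/4}$. For $\gamma\le\gamma_c$ one has $\chi(p\gamma)-p\chi(\gamma)\le C(p-1)^2$. Conditionally on $\mathcal F$, Eqs. (8) and (10) thus give $\|\Omega_{uu'}\|_p\le CNt^2w_uw_{u'}$ for these pairs.

Given also the whole second cascade, the contributions of different $u$ are independent. The fluctuation of $\Omega_{\rm reg}/N$ due to the first cascade therefore has norm at most

$$Ct^2\,W'_{n_2}\Big(\sum_{u\ \rm regular}w_u^p\Big)^{1/p}\le Ct^2\,W'_{n_2}\left(W_{n_1}e^{-a\ell^{1/4}/2}\right)^{1/p}.$$

After averaging over the first cascade, the contributions of different $u'$ are independent, and the same bound holds with the roles exchanged. Hence $(\Omega_{\rm reg}-\langle\Omega_{\rm reg}|\mathcal F\rangle)/N$ is negligible. By (10) and (19), so is the contribution to $\Omega/N$ of the pairs with $q>2$.

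(ii) Let $k_{\rm reg}$ be the sum of $k_{uu'}$ over the pairs of regular dipoles. Fix the second cascade, and reveal the first by unit steps from $m_1$ to $n_1$. At each step, the conditional mean of $k_{\rm reg}$ changes by a sum of conditionally independent centered terms. There is one term for each dipole $u$ with $D_u\ge a\ell$. It is bounded by $CW'_{n_2}w_u(1+W_1^{(u)})$, where $W_1^{(u)}$ is the copy of $W_1$ generated by $u$.

With $p=\frac54$, each step has mean modulus at most $Ce^{-a\ell/10}$, and there are fewer than $t$ steps. Repeating this for the second cascade shows that $k_{\rm reg}-\langle k_{\rm reg}|\mathcal F_0\rangle$ is negligible.

(iii) Let $B$ be the sum of $|k_{uu'}|$ over the remaining pairs. Suppose that $u$ is not regular. Since $n_i-m_i\simeq\eta\ell^2\gg\tau_0$, averaging $|K_{\tau_0}(X+\cdot)|$ over the walk of the other cascade gives at most $C\eta^{-1/2}\ell^{-1}e^{-X/\ell}$, by (14).

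Under $\hat{\mathbb P}$, the depth $D$ has the nonnegative drift $v-\chi'(\gamma)$. By Doob's inequality for the exponential martingale, a walk starting above $2a\ell$ falls below $a\ell$ during this time with probability at most $e^{-ca^2/\eta}$. We remove the remaining factor $e^{-X/\ell}$ of the increment by the Cauchy–Schwarz inequality, and obtain

$$\langle B|\mathcal F_0\rangle\le\frac{C}{\ell\sqrt\eta}\sum_{u,u'}w_uw_{u'}e^{-(X_u+X_{u'})/\ell}\left[\mathbf 1_{D_u<2a\ell}+\mathbf 1_{D_{u'}<2a\ell}+e^{-ca^2/\eta}\right],$$

where the sum is at the times $m_i$.

By (17), the region $D<2a\ell$ carries a fraction $O(a^2)$ of the weight in case B. In case A it carries a vanishing fraction, since $D=X+m_i\Delta/t$ and $\Delta\gg\ell$. With probability tending to one, therefore,

$$\langle B|\mathcal F_0\rangle\le C\eta^{1/6}\,\mathcal W\mathcal W'/\ell.$$

By (20) and Markov's inequality, the irregular pairs contribute to $\Omega/N$ and to $\sum k_{uu'}$ a vanishing multiple of $\mathcal W\mathcal W'/\ell$, in probability, when $t\to\infty$ and then $\eta\to0$.

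**The amplitude.** Steps (i)–(iii) and Eq. (20) allow us to replace $\Omega/N$ by the mean of $\sum k_{uu'}$ given $\mathcal F_0$. By (18), this mean is

$$\sum_{u,u'}w_uw_{u'}K_\tau(X_u+X_{u'}-\Delta_0),\qquad \tau=t-m_1-m_2\simeq2\eta\ell^2,$$

with the sum again at the times $m_i$. By (14) and (17), its ratio to $H(\gamma)\mathcal W\mathcal W'/\ell$ tends to

$$\int dz\,dz'\,p_{\vartheta_1}(z)\,p_{\vartheta_2}(z')\,g_{2\eta\chi''(\gamma)}(z+z'-\Delta_0/\ell),\qquad \vartheta_i=\lim m_i/t.$$

Letting $\eta\to0$ turns the Gaussian into a delta function. Thus, in probability,

$$\Omega=NH(\gamma)\,\frac{\mathcal W\mathcal W'}{\ell}\left[(p_\theta*p_{1-\theta})(\Delta_0/\ell)+o(1)\right]. \tag{21}$$

Eq. (15) also gives $F=NH(\gamma)\,g_{t\chi''(\gamma)}(\Delta_0)\,(1+o(1))$. Dividing (21) by $F$ leaves $W(\gamma_s)W'(\gamma_s)$ in case A. In case B it leaves the same product multiplied by

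$$R_\theta(\lambda)=\frac{\lambda}{\sqrt{2\pi}\,[\theta(1-\theta)]^{3/2}}\int_0^1dz\,z(1-z)\exp\left[-\frac{\lambda^2(z-\theta)^2}{2\theta(1-\theta)}\right]. \tag{22}$$

Since $R_\theta\to1$ as $\lambda\to\infty$, the two cases combine into one result. Uniformly in the domain (6),

$$\boxed{\ \frac{\Omega}{F\,R_\theta(\lambda)\,W(\gamma_s)\,W'(\gamma_s)}\to1\quad\text{in probability}.\ } \tag{23}$$

This ratio does not contain $\alpha_s$, and $|e^{-A}-e^{-A'}|\le|\ln(A/A')|$ for positive $A,A'$. Eq. (2) follows, uniformly in $\alpha_s$, with $W=W(\gamma_s)$ and $W'=W'(\gamma_s)$.

The frame enters only through $R_\theta$. A change of variable in (22) gives

$$R_\theta(\lambda)=\int dG\,g_1(G)\left(1+\frac{\kappa G}\lambda-\frac{G^2}{\lambda^2}\right)_+,\qquad \kappa=\frac{1-2\theta}{\sqrt{\theta(1-\theta)}}. \tag{24}$$

The integrand is convex in $\kappa$, with a kink which passes through every real value as $G$ varies. The integral is therefore strictly convex in $\kappa$, and it is even. For every finite $\lambda$, $R_\theta$ thus increases strictly with $|\theta-\frac12|$. Its limits are

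$$R_\theta=1-\lambda^{-2}+O(e^{-c\lambda^2})\quad(\lambda\to\infty),\qquad R_\theta\simeq\frac{\lambda}{6\sqrt{2\pi}\,[\theta(1-\theta)]^{3/2}}\quad(\lambda\to0). \tag{25}$$

**Range of frame independence.** We now let $\alpha_s\to0$ and $t\to\infty$, with $t\le\mathcal L^M$ for some fixed $M$. Take two fixed frames $\theta,\theta'\in(0,1)$, with $\theta'\ne\theta,1-\theta$. For $\Delta\le\mathcal L$, Eq. (10) gives

$$T\le F\le C\alpha_s^2e^{\gamma_c\mathcal L}\to0$$

in every frame. For $\Delta\ge\mathcal L$ and $L\ge\varepsilon t$ we are in a domain of the form (6).

If $t\ll\mathcal L^2$, then $\lambda\to\infty$ throughout this domain. Hence

$$T=1-\langle e^{-FWW'}\rangle+o(1), \tag{26}$$

which depends only on the total rapidity.

Next suppose that $t\gg\mathcal L$. For $\mathcal L\le\Delta\le2\mathcal L$ we have $\gamma_c-\gamma_s\simeq\Delta/\sigma^2t\to0$. Result 2 and Eq. (2) give

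$$T=\Phi(y)+o(1),\qquad \Phi(y)=1-\langle e^{-4y\mathcal D\mathcal D'}\rangle,\qquad y=F\,R_\theta(\lambda)\left(\frac{\Delta}{\sigma^2t}\right)^2. \tag{27}$$

The function $\Phi$ increases strictly from 0 to 1.

By (15), $F$ equals $\alpha_s^2e^{t\chi(\gamma_s)-\gamma_sL}$ times a slowly varying prefactor. The exponent vanishes at $\Delta=0$, and its derivative with respect to $\Delta$ is $\gamma_s$. All other factors in $y$ lie between fixed powers of $t$, and $\ln t\ll\mathcal L$. Thus $y$ is of order one at $\Delta\simeq\mathcal L/\gamma_c$, where it varies as $e^{\gamma_c\Delta}$. For larger $\Delta$, up to $L=\varepsilon t$, Eq. (2) gives $T\to1$.

The edge of the black disc is therefore located at

$$\lambda\simeq\lambda_*=\frac{\mathcal L}{\gamma_c\sigma\sqrt t}.$$

If $t\ge c\mathcal L^2$, then $\lambda_*$ is bounded. By (24) and (25), $R_{\theta'}/R_\theta$ stays away from 1 at the edge, and the two amplitudes (27) differ there by a finite amount. Together with (26), this proves that

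$$\boxed{\ \sup_{L\ge\varepsilon t}|T_\theta-T_{\theta'}|\to0\quad\Longleftrightarrow\quad \bar\alpha Y\ll\ln^2(1/\alpha_s^2).\ } \tag{28}$$

Finally, for $t\gg\mathcal L$, let $\mathcal A_\theta$ be the area of the set of impact parameters where $T>\frac12$. The region $L<\varepsilon t$ has area $O(e^{\varepsilon t/2})$ and does not affect its leading behavior. Using $b^2\simeq x_1x_2e^{L/2}$ in (27), we obtain

$$\frac{\mathcal A_\theta}{\mathcal A_{1/2}}\simeq\left[\frac{R_\theta(\lambda_*)}{R_{1/2}(\lambda_*)}\right]^{1/2\gamma_c}. \tag{29}$$

The center of mass frame thus gives the smallest black disc. For $t\gg\mathcal L^2$, the ratio (29) tends to $[4\theta(1-\theta)]^{-3/4\gamma_c}$, with $3/4\gamma_c\simeq1.2$. In that regime the area itself is

$$\mathcal A_\theta\simeq\pi x_1x_2\,e^{vt/2}\left[\frac{\alpha_s^2\,H(\gamma_c)\,\mathcal L^3}{12\pi\gamma_c^3\sigma^6\,y_*\,(t_1t_2)^{3/2}}\right]^{1/2\gamma_c},\qquad \Phi(y_*)=\tfrac12. \tag{30}$$

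The power-law growth is the violation of the Froissart bound discussed by Kovner and Wiedemann [16]. Eq. (30) gives its prefactor in the dipole model, and shows that this prefactor depends on the frame.

## 3 Conclusion

We have extended the relation between the dipole model and the BFKL Pomeron from one exchange to the full multiple scattering series at large impact parameter. The unitarized amplitude is determined by the BFKL amplitude, the martingale limits of the two cascades, and the function (22). At weak coupling it is frame independent up to $\bar\alpha Y\sim\ln^2(1/\alpha_s^2)$, which is parametrically beyond the usual estimate. This threshold is sharp, and it agrees with the scale found heuristically in Refs. [8,9].

The result is asymptotic, and has four limitations:

- It does not cover central collisions, $L=o(t)$, or the rest frames $\theta\to0,1$.
- The criterion (28) is proved for rapidities bounded by a power of $\ln(1/\alpha_s^2)$.
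- The error in (2) is additive, so it does not determine the small $S$-matrix deep inside the black disc.
- Frame independence is necessary for the model to describe QCD, but is not sufficient.

Above the threshold, any frame independent completion of the model must compensate the $\theta$ dependence of (24). This provides a quantitative test for theories of saturation in the wave function.

## References

1. E. A. Kuraev, L. N. Lipatov and V. S. Fadin, Sov. Phys. JETP 45 (1977) 199; I. I. Balitsky and L. N. Lipatov, Sov. J. Nucl. Phys. 28 (1978) 822.
2. A. H. Mueller, Nucl. Phys. B415 (1994) 373; A. H. Mueller and B. Patel, Nucl. Phys. B425 (1994) 471.
3. A. H. Mueller, Nucl. Phys. B437 (1995) 107; G. P. Salam, Nucl. Phys. B461 (1996) 512; E. Iancu and A. H. Mueller, hep-ph/0308315.
4. H. Navelet and S. Wallon, hep-ph/9705296; S. Wallon, hep-ph/9712509.
5. A. H. Mueller and G. P. Salam, hep-ph/9605302.
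6. S. Munier and F. Schwennsen, arXiv:0802.1656; E. Avsar, arXiv:0803.0446.
7. E. Levin, arXiv:2403.10364 and arXiv:2409.00761; for a review, see *Dipole-dipole scattering at high energies: An overview*, arXiv:2612.12577.
8. A. H. Mueller and A. I. Shoshi, hep-ph/0402193.
9. A. H. Mueller and S. Munier, arXiv:1405.3131.
10. J. D. Biggins, J. Appl. Probab. 14 (1977) 25; Ann. Probab. 20 (1992) 137.
11. J. D. Biggins and A. E. Kyprianou, Adv. Appl. Probab. 36 (2004) 544; T. Madaule, arXiv:1206.3835.
12. M. Pain, arXiv:1703.09792, building on E. Aïdékon and Z. Shi, arXiv:1102.0217.
13. J. Bertoin and B. Mallein, Ann. Probab. 47 (2019) 1619.
14. L. N. Lipatov, hep-ph/9610276; H. Navelet and R. Peschanski, hep-ph/9703238.
15. B. von Bahr and C.-G. Esseen, Ann. Math. Statist. 36 (1965) 299.
16. A. Kovner and U. A. Wiedemann, hep-ph/0204277 and hep-ph/0207335.
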